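\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bdry}{\partial}
\newcommand{\val}{\operatorname{val}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{Symplectic fillings of plumbing trees with several nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starkston proved that the boundary of a star-shaped plumbing of spheres with $k$ arms and central self-intersection at most $-k-3$ has finitely many minimal symplectic fillings. We determine, up to one borderline value, how far this extends to arbitrary trees. Suppose every node has self-intersection at most $-(\text{valence})-s$, where $s\geq 3$. If no string of $4s-2$ spheres of square $-2$ has two nodes on each side of it along a path, then the fillings are classified by homological data and are finite in number. With a string of $4s-1$ such spheres there can be infinitely many homotopy types of Stein fillings.
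\end{abstract}

\maketitle

\section{Introduction}

A negative definite configuration of symplectic spheres has a convex neighborhood, and any other filling of its contact boundary can be glued in its place. To know how many cut-and-paste operations a configuration allows, one must therefore count fillings. Lisca \cite{Lisca} did this for linear configurations. Starkston \cite[Theorem 1.1]{Starkston} treated star-shaped configurations with $k$ arms and central self-intersection $e_0$. She proved that the minimal fillings have finitely many diffeomorphism types if $e_0\leq -k-3$, or if $k\leq 5$ and $e_0\leq -k-1$, and she asked which other plumbings have this property. Choi and Park \cite{ChoiPark} studied the star-shaped case further, including $e_0=-k-2$.

These arguments glue on a concave configuration of spheres, which is specific to graphs with at most one node. For general trees, Plamenevskaya and Starkston \cite{PS} described fillings by arrangements of disks. They showed that the filling is unique if there are no bad vertices and \emph{every} sphere has square at most $-5$ (see also \cite{Plam}). Related questions about smoothings of singularities with several nodes are studied in \cite{Beke} and \cite[Section 8]{Smoothing}. All of these contact structures are planar. Lisi and Wendl \cite{LW} conjectured finiteness for every planar contact manifold, but Baykur \cite{Baykur} recently found counterexamples (see also \cite{Ozbagci}).

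Let $\Gamma$ be a plumbing tree of spheres with self-intersection numbers $e_v$, and let $(Y_\Gamma,\xi_{pl})$ be its contact boundary. A \emph{node} is a vertex of valence $\val(v)\geq 3$. A string of consecutive $(-2)$-vertices is \emph{deep} if some path in $\Gamma$ passes through two nodes, then through the string, and then through two more nodes. We fix an integer $s\geq 3$ and consider the following conditions.
\begin{enumerate}
\item Every vertex has $e_v\leq -2$.
\item Every node has $e_v\leq -\val(v)-s$.
\item Every deep string has at most $4s-3$ vertices.
\end{enumerate}

\begin{theorem}\label{thm:finite}
If $\Gamma$ satisfies (1)--(3), then $(Y_\Gamma,\xi_{pl})$ has finitely many minimal strong symplectic fillings up to symplectic deformation equivalence, and hence up to diffeomorphism. Each filling is determined by the homology classes of the vanishing cycles of its planar Lefschetz fibration. If $\Gamma$ has $n$ vertices and $m=\sum_v(-e_v-\val(v))$, there are at most $((m-1)(n+1))!$ fillings.
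\end{theorem}

The number of nodes, their valences and the lengths of the arms are unrestricted. In particular, any tree satisfying (1) has finitely many fillings once its nodes are negative enough. For $s=3$, condition (2) is Starkston's bound.

\begin{cor}
Suppose $e_v\leq -2$ at every vertex and $e_v\leq-\val(v)-3$ at every node. If $\Gamma$ has at most three nodes, or has no ten consecutive $(-2)$-vertices, then $(Y_\Gamma,\xi_{pl})$ has finitely many minimal strong symplectic fillings.
\end{cor}

Condition (3) is optimal up to at most one vertex. Let $\Gamma_{s,\ell}$ be obtained from the linear graph
$$(-s-3,\ -s-4,\ \underbrace{-2,\dots,-2}_{\ell},\ -s-4,\ -s-3)$$
by attaching two leaves of square $-2$ to each of the first two and the last two vertices. It has four nodes, each with $e_v=-\val(v)-s$.

\begin{theorem}\label{thm:infinite}
For all $s\geq 1$ and $\ell\geq 4s-1$, the contact manifold $(Y_{\Gamma_{s,\ell}},\xi_{pl})$ has Stein fillings with finite fundamental groups of arbitrarily large order.
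\end{theorem}

Thus no bound on the nodes alone gives finiteness for all trees. We do not decide the length $4s-2$. We also do not treat nodes with $e_v>-\val(v)-3$, so the star-shaped results for $e_0=-k-1$ and $e_0=-k-2$ are not consequences of ours.

The overall plan, homological restrictions followed by a pseudoholomorphic uniqueness argument, is that of \cite{Lisca} and \cite{Starkston}. Counting curves that separate holes goes back to \cite{PVHM}. Arrangements of disks come from \cite{dJvS} and \cite{PS}, and the combinatorics of large nodes is also exploited in \cite{Beke}. The new steps are to find a curve in the page which the vanishing cycles cross in a very restricted way, and to cut the filling along it. Theorem \ref{thm:infinite} uses partial conjugation detected by the fundamental group, as in \cite{Baykur}.

Section \ref{main} contains the main argument and ends with the proof of theorem \ref{thm:finite}. Theorem \ref{thm:infinite} is proved in section \ref{examples}, and section \ref{questions} lists what remains open.

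\section{Upper bounds on deformation types of strong symplectic fillings}\label{main}

\subsection{From fillings to factorizations}\label{sec:fact}

Let $S$ be a compact planar surface, and let $H$ be its set of boundary components, called \emph{holes}. A \emph{multitwist} $\phi$ is a product of right-handed Dehn twists $T_\gamma$ about disjoint curves, possibly repeated or boundary parallel. Cut $S$ along one curve from each isotopy class occurring in $\phi$ that is not boundary parallel. This gives a tree $T$ whose \emph{vertices} are the pieces and whose \emph{edges} are the curves, with the holes attached as leaves. The \emph{weight} of an edge or a hole is the exponent of the corresponding twist in $\phi$.

A hole is \emph{light} if it has weight $1$. A vertex of $T$ is a \emph{node} if at least three of its neighbors are not light holes. An edge is \emph{deep} if some path through it meets two nodes on each side. We call $\phi$ \emph{admissible} if every node has at least $s$ light holes and every deep edge has weight at most $4s-2$.

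By Gay and Mark \cite[Theorem 1.1]{GayMark}, $\xi_{pl}$ is supported by the following open book. The page is formed from one sphere for each vertex $v$ of $\Gamma$ by taking connected sums along the edges of $\Gamma$ and with $-e_v-\val(v)$ disks at $v$. The monodromy $\phi_\Gamma$ has one twist about each neck. So the page has $m$ holes, the nodes of $T$ are the nodes of $\Gamma$, and a maximal string of $\ell$ vertices of square $-2$ between two pieces gives an edge of weight $\ell+1$. Conditions (1)--(3) imply that $\phi_\Gamma$ is admissible.

By Wendl \cite[Theorem 1]{Wendl}, every minimal strong filling is deformation equivalent to the Lefschetz fibration given by a factorization of $\phi_\Gamma$ into right-handed twists about homologically nontrivial curves. We label the factors. Two factorizations are \emph{equivalent} if they are related by Hurwitz moves and simultaneous conjugation, respecting the labels. The Hurwitz moves form a braid with labelled strands. Equivalent factorizations give isomorphic fibrations, and therefore deformation equivalent fillings \cite{Gompf,LVW}.

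Each curve in a factorization divides $H$ into two \emph{sides}. This partition is its \emph{cut}, and it is the same data as its unoriented homology class. The \emph{type} of a factorization assigns to each label its cut. Cuts are always counted with multiplicity. We will prove the following.

\begin{theorem}\label{thm:unique}
Two factorizations of admissible multitwists that have the same type are equivalent.
\end{theorem}

To \emph{forget} a hole is to cap it with a disk and discard the twists that become trivial. Forgetting all holes but $h$ and $j$ shows that the number of cuts separating $h$ from $j$ is their distance in the weighted tree $T$. In particular, the type determines $T$.

We subdivide each vertex that is not a node, using edges of weight $0$, into trivalent vertices that each have a light hole. From now on \emph{every vertex has a light hole}. A \emph{branch at $v$} is the set of holes in a component of $T\setminus v$. A branch is \emph{thick} if it has at least two holes. It is then one side of an edge, and we say that the vertices on that side lie in it.

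Write $n(hh'|jj')$ for the number of cuts separating $\{h,h'\}$ from $\{j,j'\}$. Adding and subtracting distances gives two rules.
\begin{itemize}
\item[(L)] If $c$ is a light hole at $v$, and $c,h,j$ lie in three different branches at $v$, then exactly one cut separates $c$ from $\{h,j\}$.
\item[(W)] If the path from $h$ to $h'$ is joined to the path from $j$ to $j'$ by a path of weight $w$, then $n(hh'|jj')-w=n(hj|h'j')=n(hj'|h'j)$.
\end{itemize}

\subsection{Homological restrictions on the vanishing cycles}

Fix a factorization of an admissible multitwist.

\begin{lemma}\label{lem:node}
For each node $u$ there is a set $Q=Q(u)$ with the following properties. It is empty, or a single hole that is not light, or a thick branch in which $u$ does not lie.
\begin{enumerate}
\item[(a)] For each light hole $a$ at $u$, the set $\{a\}\cup Q$ is a side of a cut $z_a$.
\item[(b)] Every other cut has all the light holes of $u$ on one side. Its other side, the \emph{far side}, either lies in one branch at $u$, or has the form $K\cup K'$ with $K'\subset Q$ and $K$ inside a branch at $u$ that is disjoint from $Q$.
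\end{enumerate}
\end{lemma}

\begin{proof}
Let $a,b,c$ be light holes at $u$. By (L), one cut $z_a$ separates $a$ from $\{b,c\}$, and we define $z_b,z_c$ likewise. Only $z_a$ and $z_b$ separate $a$ from $b$. For any other hole $h$, exactly one of these two separates $a$ from $\{b,h\}$. Hence $h$ is with $a$ in $z_a$ if and only if it is with $b$ in $z_b$. So the three cuts have sides $\{a\}\cup Q$, $\{b\}\cup Q$, $\{c\}\cup Q$ for a single set $Q$.

Both $z_b$ and $z_c$ separate $a$ from $Q$, so by (L) the set $Q$ lies in one branch at $u$. Suppose $Q$ contains a light hole $c'$ at a vertex $v$. Then $z_b$ and $z_c$ separate $c'$ from $\{a,h\}$ for every $h\notin Q\cup\{a,b,c\}$. By (L), this forces $v\neq u$, and $Q$ contains all holes at or beyond $v$ as seen from $u$.

Suppose $|Q|\geq 2$, and let $v$ be the vertex where the paths from $u$ to $Q$ first diverge, say toward $j,j'\in Q$. A light hole at $v$ outside $Q$ would be separated from $\{j,j'\}$ by $z_a$, $z_b$ and $z_c$, contradicting (L). So $Q$ is a thick branch.

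Replacing $c$ by any other light hole at $u$ gives (a). No other cut separates two light holes at $u$. Finally, if $h,j\notin Q$ are in different branches and neither is $a$, then $z_a$ is the unique cut separating $a$ from $\{h,j\}$. This gives (b).
\end{proof}

Now let $e$ be an edge with sides $A$ and $B$. Choose light holes $c\in A$ and $d\in B$ at its endpoints. A cut \emph{crosses} $e$ if it splits both $A$ and $B$. If a crossing cut separates $c$ from $d$, its sides are
$$U\cup(B\setminus V)\quad\text{and}\quad V\cup (A\setminus U),\qquad \emptyset\neq U\subset A\setminus\{c\},\quad \emptyset\neq V\subset B\setminus\{d\}.$$
We call $(U,V)$ a \emph{pair} at $e$.

\begin{lemma}\label{lem:edge}
\begin{enumerate}
\item[(a)] The sets belonging to different pairs are disjoint. Each crossing cut that does not separate $c$ from $d$ has a side $K\cup K'$ with $K\subset U$ and $K'\subset V$ for some pair. For each pair, these rectangles $K\times K'$ partition $U\times V$.
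\item[(b)] If $U$ contains a light hole at a vertex $v$, then it contains every hole other than $c$ at or beyond $v$, as seen from $e$.
\item[(c)] Either $U$ is a single hole, or it is a thick branch, or $U=A\setminus\{c\}$ and $c$ is at a node $u$ with $Q(u)=V$.
\end{enumerate}
The same statements hold with the two sides exchanged.
\end{lemma}

\begin{proof}
For $h\in A\setminus\{c\}$, let $z(h)$ be the unique cut separating $c$ from $\{h,d\}$. The cut $z$ of a pair equals $z(h)$ exactly when $h\in U$, which gives disjointness. For $j\in B\setminus\{d\}$, rule (W) gives $n(cd|hj)=n(cj|hd)$. The right side is $1$ if $(h,j)\in U\times V$ for some pair, and $0$ otherwise. This proves (a).

Let $c'\in U$ be light at $v$, and suppose that $h\notin U\cup\{c\}$ is at or beyond $v$. Since $z(h)\neq z(c')$, the cut $z(h)$ separates $c'$ from $\{h,d\}$. So does any rectangle cut from (a) that contains $c'$. This contradicts (L) and proves (b).

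For (c), suppose the paths from $e$ to $U$ first diverge at $v$, toward $h,h'\in U$. A light hole $c'\notin U\cup\{c\}$ at $v$ would be separated from $\{h,h'\}$ by both $z$ and $z(c')$. So all light holes at $v$ other than $c$ are in $U$. If $v$ is not the vertex of $c$, then (b) shows that $U$ is a thick branch. If it is, then $v$ is not trivalent, so it is a node, and $U=A\setminus\{c\}$ by (b). In this case $z$ separates $c$ from the other light holes at $v$. Hence $z=z_c$ and $V=Q(v)$.
\end{proof}

\begin{lemma}\label{lem:branch}
Let $u$ be a vertex on the $A$ side of $e$. Suppose two cuts have sides that contain $d$ but contain neither $c$ nor any light hole at $u$. Suppose these sides meet, respectively, two different branches at $u$ that do not contain $B$. Then $u$ is a node and $Q(u)=B$.
\end{lemma}

\begin{proof}
Three branches at $u$ are not light holes, so $u$ is a node, and the two sides are far sides. Choose holes $h,h'$ of these sides in the two given branches. Since $Q=Q(u)$ lies in one branch, lemma \ref{lem:node}(b) gives $d\in Q$. Thus $Q$ is a thick branch containing $B$.

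If $Q\neq B$, then $c\in Q$. Let $a$ be light at $u$. By (L) at $a$, some far side contains $h$ and $c$. It omits $d$, because the only far side containing $h$ and $d$ is the given one. Likewise, some far side contains $h'$ and $c$ but not $d$. These two cuts are different by lemma \ref{lem:node}(b), and both separate $c$ from $\{a,d\}$. This contradicts (L).
\end{proof}

\subsection{Finding a curve to cut along}

The next proposition is the only place where the bound $4s-2$ on weights is needed.

\begin{prop}\label{prop:curve}
Suppose $|H|\geq 4$. There is a curve $e$, disjoint from the curves of $\phi$, which divides $H$ into sets $A,B$ of at least two holes each. There are also light holes $c\in A$, $d\in B$, and distinct holes $i_1,\dots,i_k\in A\setminus\{c\}$ and $j_1,\dots,j_k\in B\setminus\{d\}$, where $k\geq 0$, such that:
\begin{enumerate}
\item[(a)] the cuts splitting both $A$ and $B$ are exactly the $2k$ cuts with sides $\{i_r,j_r\}$ and $\{i_r\}\cup (B\setminus\{j_r\})$;
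\item[(b)] no cut has a side that consists of two or more of the $i_r$;
\item[(c)] either $k\leq 2$, or the $i_r$ lie in distinct branches at a node $u$ with $Q(u)=B$;
\item[(d)] forgetting $A\setminus\{c\}$, or forgetting $B\setminus\{d\}$, gives an admissible multitwist.
\end{enumerate}
All of these holes can be chosen in terms of the type.
\end{prop}

\begin{proof}
Suppose first that some node $u$ has $|Q(u)|\leq 1$ and carries a hole $j_1\notin Q(u)$ that is not light. This always happens if $T$ has no edges. Take light holes $c,d$ at $u$, and let $e$ be a curve in this piece enclosing $B=\{d,j_1\}$. By lemma \ref{lem:node} and (L), statements (a)--(c) hold, with $k=0$ if $Q(u)=\emptyset$ and with $k=1$ if $Q(u)=\{i_1\}$. Statement (d) is clear. From now on assume there is no such node.

\emph{Step 1: at some edge, all pairs consist of single holes.}
Call a pair \emph{large} if $|U\cup V|\geq 3$, and suppose that every edge has a large pair. Consider nodes $u$, together with branches $R$ at $u$ disjoint from $Q(u)$, such that one of $U,V$ is contained in $R$ and the other is a proper subset of $Q(u)$. Let $\mu(U,V)$ be the least value of $|R\cup Q(u)|$ among these, or $\infty$ if there are none. Choose a large pair $(U,V)$, at an edge $e$ with sides $A,B$, which minimizes $(\mu,|U\cup V|)$ lexicographically. Passing to subsets of $U$ and $V$ does not increase $\mu$. So no large pair at any edge is properly contained in $(U,V)$.

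Suppose neither $U$ nor $V$ is a thick branch. By lemma \ref{lem:edge}(c), we may assume that $U=A\setminus\{c\}$, where $c$ is at a node $u$ and $V=Q(u)$ is a single hole. By our assumption on nodes, $u$ has a thick branch $R\subset U$. By lemma \ref{lem:node}(b), every pair at the edge of $R$ consists of $V$ and a proper subset of $R$. One of these pairs is large, which is a contradiction.

So we may assume that $V$ is a thick branch. Let $f$ be its edge, with light holes $c'\in B\setminus V$ and $d'\in V$ at the endpoints. Let $(U',V')$ be a large pair at $f$, where $V'\subset V\setminus\{d'\}$.

We claim that $U'$ is disjoint from $A\setminus U$. Otherwise take $o\in U'\cap(A\setminus U)$ and $j\in V'$. The rectangle cut at $f$ containing $o$ and $j$ separates $c'$ from $\{o,j\}$. So does the cut with side $V\cup(A\setminus U)$. These cuts differ, since only the first splits $V$, and this contradicts (L).

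In particular $c\notin U'$. By lemma \ref{lem:edge}(c), $U'$ is a hole or a thick branch, and it is contained in $A$ or in $B\setminus V$. In the first case $U'\subset U$, contrary to minimality. So $U'$ lies in a branch $R'$ at a vertex $u'$ of the path from $e$ to $f$, where $R'$ contains neither $A$ nor $V$. By lemma \ref{lem:edge}(b), $U'$ contains no light hole at $u'$. Apply lemma \ref{lem:branch} to the edge $f$ and the sides
$$V\cup(A\setminus U)\qquad\text{and}\qquad U'\cup(V\setminus V').$$
It shows that $u'$ is a node with $Q(u')=V$. Therefore $\mu(U',V')\leq |R'\cup V|$.

By minimality, $\mu(U,V)$ is finite. Let it be attained by $u$ and $R$. Both $u$ and $u'$ lie on every path from $U$ to $V$, and $u'\neq u$ because $Q(u)\neq V$. Suppose $u'$ were strictly between $u$ and $Q(u)$, and choose a light hole $a\notin R$ at $u$. Then $\{a\}\cup Q(u)$ would be a far side for $u'$ meeting two branches. So $Q(u')=V$ would contain $a$ or $Q(u)$, and it contains neither. Hence $u'$ lies in $R$ or in $Q(u)$. It follows that $R'\cup V\subset (R\cup Q(u))\setminus U$. Thus $\mu(U',V')<\mu(U,V)$, a contradiction.

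\emph{Step 2: this edge has the required properties.}
Let $e$ be an edge whose pairs are $(\{i_r\},\{j_r\})$, $1\leq r\leq k$. Lemma \ref{lem:edge}(a) gives (a). Statement (d) holds because forgetting replaces one side of $e$ by a single hole, which creates no new node and no new deep edge.

Call a vertex a \emph{fork} if the paths from $e$ to two of the $i_r$, or to two of the $j_r$, diverge there. By lemma \ref{lem:edge}(b), no $i_r$ or $j_r$ is a light hole at a fork. By lemma \ref{lem:branch}, a fork $u$ on the $A$ side is a node with $Q(u)=B$, and a fork on the $B$ side is a node with $Q(u)=A$. Now lemma \ref{lem:node}(b) gives (b), and also its analogue for the $j_r$.

If $k\leq 2$, or if one side has just one fork, then (c) holds, possibly after exchanging the sides. Otherwise $k\geq 3$ and each side has at least two forks, so $e$ is deep. Since $n(cj_2|i_1d)=0$, rule (W) shows that the weight of $e$ is $n(ci_1|dj_2)$. This number counts the following cuts:
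\begin{itemize}
\item $\{a\}\cup B$, for the at least $2s-1$ light holes $a\neq c$ at forks on the $A$ side;
\item $\{b\}\cup A$, for the at least $2s-1$ light holes $b\neq d$ at forks on the $B$ side;
\item $\{i_r\}\cup(B\setminus\{j_r\})$, for $3\leq r\leq k$.
\end{itemize}
So $e$ has weight at least $4s+k-4\geq 4s-1$, which contradicts admissibility.
\end{proof}

\subsection{Translating factorizations into pseudoholomorphic curves}

Let $D$ be the closed unit disk, and let $M=D\times S^2$, with coordinates $(x,y)$ and $S^2=\C\cup\{\infty\}$. An almost complex structure $J$ is \emph{fibered} over a submersion $\pi$ to an oriented surface if the fibers are $J$-holomorphic and the orientations agree. We use two standard facts.
\begin{itemize}
\item[(T)] If $J$ is fibered over $\pi$ on a compact set, and $\omega$ is a closed form positive on the fibers, then $\omega+\pi^*\sigma$ tames $J$ for every sufficiently large area form $\sigma$ on the base (Thurston's argument, see \cite{Gompf}).
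\item[(G)] Suppose $J$ is tamed by a symplectic form on $M$ and is fibered over $x$ near $\bdry M$. Then the $J$-holomorphic spheres in the class of the fiber are the fibers of a smooth fibration $z:M\to D$, with $z=x$ near $\bdry M$. This holds smoothly in families \cite{Gromov,McDuff}.
\end{itemize}
The boundary causes no difficulty in (G). By positivity of intersections, a sphere in this class that comes near $\bdry M$ is a fiber of $x$. There is no bubbling, because the class generates $H_2(M)$. Positivity also shows that a $J$-holomorphic disk which is a section of $x$ near $\bdry M$ is a section of $z$.

A \emph{configuration} is a structure $J$ as in (G) together with $J$-holomorphic disks $C_h$, $h\in H$. The disks must meet pairwise transversally, and near $\bdry M$ they must be disjoint sections of $x$. A point on two or more of them is \emph{singular}. A configuration is an \emph{arrangement} if $J$ is fibered over $x$ and each fiber has at most one singular point. An arrangement is \emph{standard} if the $C_h$ are graphs of functions $f_h$ that are holomorphic near the singular values, and the $J$-holomorphic graphs are the solutions of an equation
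$$\bar\bdry f=\Psi(x,f),$$
where $\Psi$ is smooth and vanishes near the singular fibers. For given functions $f_h$ of this kind, the possible $\Psi$ form a nonempty convex set. More generally, a fibered $J$ that makes given sections holomorphic near their singular points extends to all of $M$ with this property, and the space of extensions is contractible.

The monodromy of an arrangement around a singular fiber is the right-handed twist about a curve enclosing the colliding points. It is defined modulo boundary twists. This loses nothing, because the boundary twists are central and are recorded by the type. A \emph{model} for a type is a choice of one side of each cut. An arrangement \emph{realizes} a factorization in this model if it has that monodromy, and has a marked fiber for each label in which exactly the curves of the chosen side meet. If that side is a single hole, the marked fiber is regular.

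\begin{lemma}\label{lem:paths}
\begin{enumerate}
\item[(a)] Every factorization is realized in every model by a standard arrangement. Two arrangements that realize equivalent factorizations in the same model are joined by a path of arrangements whose marked fibers trace the braid of the equivalence. If both are standard, the path can be taken standard.
\item[(b)] Suppose two arrangements are joined by a path of configurations with constant incidences. Then their factorizations are equivalent. On the strands belonging to singular points on one curve $C_h$, the braid of the equivalence is the one that these points trace in $C_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For existence, use concurrent complex lines and constant sections near each marked fiber. Join these models to a base fiber along arcs so as to obtain the given vanishing cycles. The disk retracts to the union of the arcs and the small disks.

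Any arrangement can be deformed to a standard one. Near a singular point, rescale $J$ and the curves until they are linear. Cut off this deformation on a small annulus, where the curves are disjoint and the change is $C^1$-small. Then make the constant complex structure standard by a fiber-preserving isotopy.

Given two standard arrangements, move the marked values of one along the braid by an isotopy of $D$. A linear local model consists of distinct slopes for the colliding curves and distinct positions for the others. The space of such models is connected. Its loops realize the whole stabilizer of the vanishing cycle, as well as rotations of the fiber. We can therefore make the two arrangements agree first near the marked fibers, then over the arcs, and finally over $D$.

(b) Apply (G) to the path, and normalize $z=x$ on $C_h$. All the curves are sections of $z$, and at each singular point the fiber is a complex line different from their tangent lines. A small generic perturbation of the projections keeps the singular values distinct. The monodromy then changes only by Hurwitz moves and conjugation.
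\end{proof}

In (a), one curve, or two disjoint curves, may be kept equal to the constant sections $\infty$ and $0$, by applying fiberwise M\"obius transformations. When $0$ and $\infty$ are both among the curves, we take $\Psi=0$ near them.

\begin{lemma}\label{lem:foliation}
Suppose $\Psi$ vanishes near $y=0$ and $y=\infty$. Then $M$ is foliated by $J$-holomorphic sections $\Lambda_w$, $w\in S^2$, with $|\Lambda_w|=|w|$ on $\bdry D$ and $\Lambda_w(1)=w$. The foliation depends smoothly on $\Psi$. Every solution without zeros or poles that has constant modulus on $\bdry D$ is a leaf. Moreover,
$$C_h\cdot\Lambda_w=C_h\cdot\Lambda_0\ \text{ if } |f_h|>|w| \text{ on }\bdry D,\qquad C_h\cdot\Lambda_w=C_h\cdot\Lambda_\infty\ \text{ if } |f_h|<|w| \text{ on }\bdry D.$$
\end{lemma}

\begin{proof}
Write $f=e^g$. The equation becomes $\bar\bdry g=\psi(x,g)$, where $\psi$ is smooth, $2\pi i$-periodic, and compactly supported in $\re g$. We require $\re g$ to be constant on $\bdry D$.

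Let $v$ be the difference of two solutions, or a solution of the linearized problem. Then $|\bar\bdry v|\leq C|v|$, and $\re v$ is constant on $\bdry D$. By the similarity principle, $v=e^{\beta}v_0$ with $v_0$ holomorphic and $\beta$ real on $\bdry D$. On $\bdry D$, the function $\re v_0$ is everywhere positive, everywhere negative, or zero. So $v$ vanishes nowhere or identically.

It follows that distinct leaves are disjoint, and that a solution is determined by $g(1)$. With $g(1)$ prescribed, the linearization has index zero and is injective, hence invertible. Since $\psi$ is bounded, elliptic estimates give compactness. Starting from the constant solutions for small $|w|$, we obtain solutions for all $w$. The map $(x,w)\mapsto(x,\Lambda_w(x))$ is an injective local diffeomorphism and is the identity near $w=0,\infty$, so it is a diffeomorphism. The last statement is homotopy invariance of intersection numbers.
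\end{proof}

\subsection{Cut and paste along a curve}

Let $e$ be a curve disjoint from the curves of $\phi$, with sides $A$ and $B$. Fix $c\in A$, $d\in B$ and $L\subset A\setminus\{c\}$, and assume the following.
\begin{itemize}
\item[($*$)] Each cut that splits $B$ has a side contained in $B$, or a side $\{i\}\cup K$ with $i\in L$ and $K\subset B$. For each $i\in L$, these sets $K$ partition $B$. No cut has a side that consists of two or more holes of $L$.
\end{itemize}
Use the model in which these sides are chosen for the cuts that split $B$, and the side disjoint from $B$ is chosen for all other cuts. Put $N=A\setminus L$. In this model:
\begin{itemize}
\item curves in $N$ are disjoint from curves in $B$;
\item each curve in $L$ meets each curve in $B$ exactly once;
\item every point on two curves in $L$ also lies on a curve in $N$.
\end{itemize}
Take a standard arrangement with $f_d=0$ and $f_c=\infty$. Since $\phi$ preserves $e$, a fiberwise isotopy near $\bdry D$ arranges that $|f_h|<1$ on $\bdry D$ for $h\in B$, and $|f_h|>4$ on $\bdry D$ for $h\in A$.

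From now on use the parameter of the leaves in lemma \ref{lem:foliation} as the coordinate $y$. Then $J$ is fibered over both $x$ and $y$. By that lemma and positivity of intersections, the curves in $B$ lie in $\{|y|<1\}$, and the curves in $N$ lie in $\{|y|>4\}$. Each $C_i$ with $i\in L$ meets $\{|y|\leq 4\}$ in a graph $x=g_i(y)$. These graphs are disjoint, because the curves in $L$ meet each other only on curves in $N$.

Fix a smooth map $\rho:S^2\to\{|y|\leq 4\}$ that is the identity on $\{|y|\leq 3\}$. The graphs $x=g_i(\rho(y))$ are disjoint spheres in the class of the fiber. Choose $J'$, fibered over $y$, that makes them holomorphic and equals $J$ on $\{|y|\leq 2\}$ and near $\bdry M$. It is tame by (T). Let $z$ be its fibration from (G), normalized so that $z=x$ on $C_d$. The leaves $y=\text{const}$ are sections of $z$, so $(z,y)$ are global coordinates on $M$.

On $\{|y|\leq 2\}$, the structure $J$ is fibered over both $z$ and $y$. There the curves in $B$ are sections of $z$, and $C_i$ is the fiber $z=z_i$, where $z_i=x(C_i\cap C_d)$.

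The \emph{inner family} consists of the curves in $B$, viewed as sections of $z$ in the tube $\{|y|<1\}$, together with $J$ and the fibers $z=z_i$. The \emph{outer arrangement} is obtained by deleting the curves in $B\setminus\{d\}$.

\begin{lemma}\label{lem:glue}
Take two arrangements of the same type, prepared as above. Suppose their outer arrangements are joined by a path of standard arrangements. Suppose their inner families are joined by a path of families that are fibered over $z$ and have constant incidences, including those with the fibers $z=z_i$. If the two motions of the points $(z_i)_{i\in L}$ are homotopic relative to their endpoints, then the two arrangements are joined by a path of configurations with constant incidences.
\end{lemma}

\begin{proof}
By isotopy extension, we may compose the inner path with a loop of diffeomorphisms of $D$ so that the two motions are equal. Along the outer path keep $f_d=0$ and $f_c=\infty$, and rescale near $\bdry D$ to keep the curves in $A$ outside $\{|y|\leq 4\}$ over $\bdry D$. The construction of $(z,y)$ used only the outer curves, $\Psi$ and $J'$, and the last two range over contractible spaces. So we obtain structures $J_t$ and coordinates $(z_t,y_t)$ along the whole path, equal to the given ones at its ends.

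At time $t$, delete $C_d$ and place the inner family in $\{|y_t|<1\}$ using these coordinates. Let $J_t^*$ equal $J_t$ on $\{|y_t|\geq 1\}$. Inside the tube, let it be fibered over $z_t$ and make the inner curves holomorphic. We can take $J_t^*$ to be the original structure at both ends. All curves are $J_t^*$-holomorphic, since those in $L$ cross the tube in fibers of $z_t$. The incidences are constant.

It remains to tame $J_t^*$. Let $\omega_D$ be an area form on $D$, and consider
$$\Omega=z_t^*\omega_D+y_t^*\sigma,$$
where $\sigma$ is an area form on $S^2$. On $\{1\leq|y_t|\leq 2\}$, the structure $J_t^*$ is fibered over both coordinates, so $\Omega$ tames it for every $\sigma$. On $\{|y_t|\geq 2\}$ it is fibered over $y_t$, and $z_t^*\omega_D$ is positive on those fibers. By (T), it suffices that $\sigma$ be large there. On $\{|y_t|\leq 1\}$ it is fibered over $z_t$, and by (T) it suffices that $\sigma$ be small there. A single $\sigma$ meets both requirements.
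\end{proof}

To match the two motions in lemma \ref{lem:glue}, we need enough loops of outer arrangements.

\begin{lemma}\label{lem:flex}
In the situation of proposition \ref{prop:curve}, forget $B\setminus\{d\}$. The self-equivalences of the resulting factorization realize every pure braid on the $k$ strands whose cuts are $\{i_r,d\}$.
\end{lemma}

\begin{proof}
If $k\leq 2$, the pure braid group is generated by the full twist, which is realized by rotating $D$. Otherwise let $u$ be the node in proposition \ref{prop:curve}(c), and let $a,b$ be light holes at $u$. By lemma \ref{lem:node}, the sets $\{a,d\}$ and $\{b,d\}$ are sides of cuts. Every other cut has a side that avoids $a,b$ and lies in $R\cup\{d\}$ for one branch $R$ at $u$. We use only these properties, and induct on the number of thick branches at $u$ that contain some $i_r$.

Suppose all the $i_r$ are holes at $u$. Use the model given by the sides just listed. Then $C_a$, $C_b$ and the $C_{i_r}$ each meet $C_d$ once and meet no other curve. Normalize $f_a=\infty$ and $f_b=0$. The holes $b,i_1,\dots,i_k$ lie in one piece and their curves are disjoint. So over $\bdry D$ we may make the $f_{i_r}$ constant of modulus less than $1$, and place all the remaining curves other than $C_b$ in $\{|y|>2\}$.

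By lemma \ref{lem:foliation}, the $C_{i_r}$ are leaves $\Lambda_{w_r}$. Every leaf with $0<|w|\leq 1$ meets $C_d$ once and misses the curves other than the $C_{i_r}$. Thus $w\mapsto \Lambda_w\cap C_d$ embeds the unit disk in $C_d$. Move the points $w_r$ along any pure braid, avoiding $0$, and apply lemma \ref{lem:paths}(b).

Now suppose that $i_r$ lies in a thick branch $R$ at $u$. By (L), each hole of $R$ lies together with $d$ in exactly one far side, and one of these sides is $\{i_r,d\}$. Hence ($*$) holds for the edge of $R$, with $R$, $\{d\}$, $a$, $i_r$ in the roles of $B$, $L$, $c$, $d$. Its outer arrangement is obtained by forgetting $R\setminus\{i_r\}$. By induction and lemma \ref{lem:paths}(a), the outer arrangement has a loop realizing the desired braid.

The inner family has just one distinguished fiber, whose motion is a contractible loop in $D$. Let the inner family follow this motion by a loop of diffeomorphisms of $D$. Lemma \ref{lem:glue} gives a loop of configurations in which $C_d$ and all of $C_{i_1},\dots,C_{i_k}$ move as in the outer loop. Lemma \ref{lem:paths}(b) completes the induction.
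\end{proof}

\subsection{Proof of theorem \ref{thm:finite}}

\begin{proof}[Proof of theorem \ref{thm:unique}]
We induct on $|H|$. If $|H|\leq 3$, every curve is boundary parallel and there is nothing to prove. Otherwise apply proposition \ref{prop:curve} to the two factorizations, using the same holes. Condition ($*$) holds with $L=\{i_1,\dots,i_k\}$. Form the two inner families and the two outer arrangements.

Identify the tube with $D\times\C$ and add $C_c=D\times\{\infty\}$ to each inner family. The fiber $z=z_{i_r}$ contains at most one singular point, namely the point where the curves in $B\setminus\{j_r\}$ meet. We take it as the marked fiber for that label. After a small deformation that puts the other singular points in different fibers, each inner family is an arrangement. Its type is the one obtained by forgetting $A\setminus\{c\}$. Since $z=x$ near $\bdry M$, its total monodromy is the corresponding multitwist, which is admissible. By induction and lemma \ref{lem:paths}(a), the inner families are joined by a path.

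The outer arrangements also realize factorizations of admissible multitwists, with a common type and fewer holes. So they are joined by a path of standard arrangements. By lemmas \ref{lem:flex} and \ref{lem:paths}(a), we can add a loop to this path so that the points $z_{i_r}$ move as in the inner path, up to homotopy. Lemma \ref{lem:glue} then joins the two original arrangements by a path of configurations. By lemma \ref{lem:paths}(b), the factorizations are equivalent.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:finite}]
By section \ref{sec:fact} and theorem \ref{thm:unique}, a minimal filling is determined up to deformation by its multiset of cuts. Fix a hole $h_0$, and represent each cut by its side that does not contain $h_0$. Each of the other $m-1$ holes belongs to a fixed number of these sides, namely its distance from $h_0$, which is at most $n+1$. So the multiset of cuts is determined by a partition of a fixed set of at most $(m-1)(n+1)$ incidences. There are at most $((m-1)(n+1))!$ such partitions.
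\end{proof}

\section{Trees with infinitely many fillings}\label{examples}

We now realize the configuration excluded at the end of proposition \ref{prop:curve}, with $k=4$.

\begin{proof}[Proof of theorem \ref{thm:infinite}]
Let $p=2s+4$, and let $S_1$ be a sphere with holes $e,a_1,\dots,a_p$. Choose disjoint arcs from $e$ to the $a_r$ in cyclic order. Let $\alpha_r$ be the curve enclosing $e$, $a_r$ and the $r$th arc. With the appropriate direction for the cyclic order, the daisy relation \cite{EMV,PVHM} reads
$$T_e^{\,p-2}\,T_{a_1}\cdots T_{a_p}=T_{\alpha_1}\cdots T_{\alpha_p}.$$
Let $S_1'$ be a second copy, and glue the two copies along $e$ to form $S$. The curves $a_r,\alpha_r,a_r',\alpha_r'$ bound a four-holed sphere containing $e$. It gives a lantern relation
$$T_{a_r}T_{a_r'}T_{\alpha_r}T_{\alpha_r'}=T_eT_{\gamma_r}T_{\delta_r}.$$

Twists in $S_1$ commute with twists in $S_1'$, so the product of the two daisy words equals $\prod_r T_{\alpha_r}T_{\alpha_r'}$. Multiply by $\prod_{r\leq 4}T_{a_r}T_{a_r'}$ and apply the lantern relations for $r\leq 4$. Move the four new factors $T_e$ to the left and cancel them. This changes $\gamma_r$ and $\delta_r$ by powers of $T_e$, and we keep their names. The result is
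$$\phi_0:=T_e^{4s}\prod_{r\leq 4}T_{a_r}^2T_{a_r'}^2\prod_{r>4}T_{a_r}T_{a_r'}
=\prod_{r\leq 4}T_{\gamma_r}T_{\delta_r}\prod_{r>4}T_{\alpha_r}T_{\alpha_r'}.$$
Let $G$ be the quotient of $\pi_1(S)$ by the curves on the right. Take a base point on $e$, and let $x_r,x_r'$ be the meridians of $a_r,a_r'$ along the chosen arcs.

We claim that $e$ is central in $G$. A twist changes a path only by conjugates of its curve, so $\phi_0$ acts trivially on paths modulo the relations of $G$. On any path in $S_1$ from $a_5$ to $a_6$, it acts by the two boundary twists. Comparing different paths shows that $x_5$ commutes in $G$ with the image of $\pi_1(S_1)$. The relation $\alpha_5=1$ identifies $e$ with $x_5^{\pm1}$. The same argument applies to $S_1'$, and the claim follows.

Now kill $e$. The curves $\alpha_r,\alpha_r'$ kill $x_r,x_r'$ for $r>4$. For $r\leq 4$, each of $\gamma_r,\delta_r$ consists of one essential arc in each of the two pairs of pants adjacent to $e$. Up to conjugation and inversion, they become $x_rx_r'$ and $x_r(x_r')^{-1}$. Hence $x_r'=x_r$ in the quotient, and
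$$G/\langle e\rangle=\langle x_1,x_2,x_3,x_4\mid x_1^2,\ x_2^2,\ x_3^2,\ x_4^2,\ x_1x_2x_3x_4\rangle .$$

Choose a curve $\beta\subset S_1$ that encloses $a_1$, $a_2$ and $s$ light holes, and represents $x_1x_2$ once the light holes are filled in. Let $\beta'\subset S_1'$ be its copy. Let $\tau\subset S_1'$ enclose $a_2',a_3'$ and represent $x_2'x_3'$. Put $\beta_N'=T_\tau^N(\beta')$ for $N\geq 1$, and consider the positive factorization
$$\phi_0\cdot T_e^{\,\ell+1-4s}\,T_\beta\, T_{\beta_N'}.$$
Its product is conjugate, by a power of $T_\tau$, to $\phi_0T_e^{\ell+1-4s}T_\beta T_{\beta'}$. This is the Gay--Mark monodromy of $\Gamma_{s,\ell}$. All the vanishing cycles are homologically nontrivial. So the Lefschetz fibration $W_N$ is a Stein filling of $(Y_{\Gamma_{s,\ell}},\xi_{pl})$ \cite{LVW}.

In $G/\langle e\rangle$, killing $\beta$ gives $x_1=x_2$ and $x_3=x_4$. This leaves the infinite dihedral group generated by $x_2$ and $x_3$. With $t=x_2x_3$, the curve $\beta_N'$ represents
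$$x_2\,t^{\pm N}x_2\,t^{\mp N}=t^{\mp 2N}.$$
So $\pi_1(W_N)/\langle e\rangle$ is dihedral of order $4N$. The center of $\pi_1(W_N)$ therefore has finite index, and by Schur's theorem the commutator subgroup is finite. The abelianization is also finite, because it is a quotient of the first homology of the rational homology sphere $Y_{\Gamma_{s,\ell}}$. Thus $\pi_1(W_N)$ is finite, of order at least $4N$.
\end{proof}

\section{Further Observations and Questions}\label{questions}

Suppose deep strings of length $4s-2$ are allowed. The proof of proposition \ref{prop:curve} then fails only at an edge with exactly three pairs and two forks on each side. The construction of section \ref{examples} can be carried out with three pairs, but killing $\beta$ then removes the dihedral quotient that distinguished the fillings.

\begin{question}
Does theorem \ref{thm:finite} remain true if deep strings may have $4s-2$ vertices?
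\end{question}

Three light holes were needed in lemma \ref{lem:node} to confine $Q(u)$ to a single branch. With only two, it can meet several branches. This already happens for star-shaped graphs with $e_0=-k-2$ \cite[Lemma 2.5]{Starkston}.

\begin{question}
Which deep strings can be allowed if the nodes satisfy only $e_v\leq-\val(v)-2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Baykur} R. \.I. Baykur, \emph{Planar contact 3-manifolds with infinitely many Stein fillings}, arXiv:2607.21303.

\bibitem{Beke} M. Beke, \emph{Minimal rational graphs admitting a $\mathbb{Q}$HD smoothing}, arXiv:2504.06929.

\bibitem{ChoiPark} H. Choi and J. Park, \emph{A topological characterization of symplectic fillings of Seifert 3-manifolds}, arXiv:2207.12663.

\bibitem{dJvS} T. de Jong and D. van Straten, \emph{Deformation theory of sandwiched singularities}, Duke Math. J. 95 (1998), 451--522.

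\bibitem{EMV} H. Endo, T. Mark and J. Van Horn-Morris, \emph{Monodromy substitutions and rational blowdowns}, J. Topol. 4 (2011), 227--253.

\bibitem{GayMark} D. Gay and T. Mark, \emph{Convex plumbings and Lefschetz fibrations}, J. Symplectic Geom. 11 (2013), 363--375.

\bibitem{Gompf} R. Gompf, \emph{Locally holomorphic maps yield symplectic structures}, Comm. Anal. Geom. 13 (2005), 511--525.

\bibitem{Gromov} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem{Lisca} P. Lisca, \emph{On symplectic fillings of lens spaces}, Trans. Amer. Math. Soc. 360 (2008), 765--799.

\bibitem{LVW} S. Lisi, J. Van Horn-Morris and C. Wendl, \emph{On symplectic fillings of spinal open book decompositions I: Geometric constructions}, arXiv:1810.12017.

\bibitem{LW} S. Lisi and C. Wendl, \emph{Spine removal surgery and the geography of symplectic fillings}, Michigan Math. J. 70 (2021), 403--422.

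\bibitem{McDuff} D. McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. 3 (1990), 679--712.

\bibitem{Ozbagci} B. Ozbagci, \emph{Contact 3-manifolds with infinitely many rational homology ball Stein fillings}, arXiv:2610.34381.

\bibitem{Plam} O. Plamenevskaya, \emph{On uniqueness of symplectic fillings of links of some surface singularities}, arXiv:2202.03994.

\bibitem{PS} O. Plamenevskaya and L. Starkston, \emph{Unexpected Stein fillings, rational surface singularities, and plane curve arrangements}, arXiv:2006.06631.

\bibitem{PVHM} O. Plamenevskaya and J. Van Horn-Morris, \emph{Planar open books, monodromy factorizations, and symplectic fillings}, Geom. Topol. 14 (2010), 2077--2101.

\bibitem{Smoothing} \emph{Smoothing components of normal surface singularities and Koll\'ar's conjecture}, arXiv:2612.16025.

\bibitem{Starkston} L. Starkston, \emph{Symplectic fillings of Seifert fibered spaces}, arXiv:1304.2420.

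\bibitem{Wendl} C. Wendl, \emph{Strongly fillable contact manifolds and $J$-holomorphic foliations}, Duke Math. J. 151 (2010), 337--384.

\end{thebibliography}

\end{document}
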